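\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bfc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\co}{\operatorname{co}}
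\renewcommand{\Im}{\operatorname{Im}}

\title[Nazarov and Logvinenko--Sereda principles on $\X$]{Nazarov and Logvinenko--Sereda uncertainty principles on Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\X$ be a Riemannian symmetric space of noncompact type and arbitrary rank. We study how well a function on $\X$ can be concentrated on a set $S$ of finite measure while its Fourier transform is concentrated on a set $\Omega$ of spectral parameters. When $\Omega$ has finite Plancherel measure, we prove an analogue of Nazarov's inequality with constant $C(2+|S|+\Lambda)^{C\Lambda}$, where $\Lambda$ is comparable to the radius of the ball with the same Plancherel measure as $\Omega$. The constant is thus polynomial in $|S|$, and for $|S|\geq\max\{1,\Lambda\}$ a pair of balls is extremal up to the value of $C$. In this range we obtain the counterpart of the bound conjectured by Jaming in $\R^n$.

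We also determine all spectral sets, of finite or infinite measure, that form a strongly annihilating pair with every set of finite measure. They are the sets whose complement is thick at the scale $1/\log|\lambda|$. As applications, we show that the Heisenberg--Pauli--Weyl inequality and theorems of Hardy--Morgan type survive arbitrary rearrangements of both weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In one of its classical forms, the uncertainty principle measures localization only through the size of sets. Benedicks \cite{Ben85} showed that a nonzero function on $\R^n$ and its Fourier transform cannot both vanish outside sets of finite measure. Amrein and Berthier \cite{AB77} proved a stable version: if $S,\Omega\subset\R^n$ have finite measure, then there is $\cK<\infty$ such that
\begin{equation}\label{eq:AB}
\|f\|_{L^2(\R^n)}\leq \cK\left(\|f\|_{L^2(\R^n\setminus S)}+\|\mathcal Ff\|_{L^2(\R^n\setminus\Omega)}\right)
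\end{equation}
for all $f\in L^2(\R^n)$. A pair $(S,\Omega)$ satisfying \eqref{eq:AB} is called \emph{strongly annihilating}. These proofs give no information on $\cK$. The constant was estimated by Nazarov on the line and by Jaming in higher dimensions.

\begin{theorem}[\cite{Naz93,Jam07}]
Inequality \eqref{eq:AB} holds with
\[
\cK=C\exp\left(C\min\left\{|S||\Omega|,\ |S|^{1/n}w(\Omega),\ w(S)|\Omega|^{1/n}\right\}\right),
\]
where $w$ is the mean width and $C$ depends only on $n$.
\end{theorem}

Two balls are expected to be essentially the worst case \cite[Sec.~1]{Jam07}. That is, one should be able to take
\begin{equation}\label{eq:Jam}
\cK=Ce^{C(|S||\Omega|)^{1/n}}
\end{equation}
for arbitrary sets. We refer to this as Jaming's conjecture. As far as we know, it is open in general dimension.

A second classical question asks for all $\Omega$ that satisfy \eqref{eq:AB} for a given class of sets $S$. When $S$ is a ball, the Logvinenko--Sereda theorem \cite{LS74} says that \eqref{eq:AB} holds exactly when $\R^n\setminus\Omega$ fills a fixed proportion of every cube of some fixed size. See \cite{Kov01} for a quantitative form, \cite{SVW98} for a sufficient condition in which the size of the cubes varies, and \cite{HJ94} for the general theory.

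On a symmetric space $\X$ of noncompact type, Rana and Ruzhansky \cite{RR25} recently proved Pitt and Heisenberg--Pauli--Weyl (HPW) inequalities with radial power weights. They point out that the rearrangement method, which sees only the measure of level sets, loses too much in the presence of exponential volume growth. For general sets, analogues of Benedicks' theorem go back to Price--Sitaram \cite{PS88} and Mohanty--Ray--Sarkar--Sitaram \cite{MRSS04}, and they are qualitative. When $\Omega$ is a ball and the complement of $S$ is thick, spectral inequalities on hyperbolic surfaces were obtained in \cite{Rou24,DR24}. We have not found in the literature an estimate on $\X$ in terms of the two measures alone, apart from the elementary case in which their product is small.

In this article we address both questions on every symmetric space of noncompact type. Exponential growth turns out to help: an arbitrary set of measure $V\geq2$ behaves much like a ball of radius $\log V$. Unexplained notation can be found in Section~\ref{sec:prelim}.

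\subsection{Nazarov's inequality on noncompact type symmetric spaces}
Let $\X=G/K$ have dimension $n$ and pseudo-dimension $\nu$, and let $\mu$ be the Plancherel measure on $\fa$. By a \emph{spectral set} we mean a Borel subset of $\fa$ that is invariant under the Weyl group. Spectral sets parametrize the closed $G$-invariant subspaces of $L^2(\X)$, just as subsets of $\R^n$ parametrize the translation invariant subspaces of $L^2(\R^n)$.

For a measurable set $S\subset\X$ and a spectral set $\Omega$, let $\cK(S,\Omega)\in[1/2,\infty]$ be the best constant in
\begin{equation}\label{eq:def}
\|f\|_{L^2(\X)}\leq\cK(S,\Omega)\left(\|f\|_{L^2(\X\setminus S)}+\left(\int_{\fa\setminus\Omega}\int_B|\widetilde f(\lambda,b)|^2\,db\,d\mu(\lambda)\right)^{\frac12}\right).
\end{equation}
If $\mu(\Omega)<\infty$, we put
\[
\Lambda=\Lambda(\Omega)=\begin{cases}\mu(\Omega)^{1/\nu}&\text{if }\mu(\Omega)\leq1,\\ \mu(\Omega)^{1/n}&\text{if }\mu(\Omega)>1.\end{cases}
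\]
This number is comparable to the radius of the ball $\Omega^*\subset\fa$ centered at $0$ with $\mu(\Omega^*)=\mu(\Omega)$. Our first main result is the following.

\begin{theorem}\label{thm:naz}
Let $\X$ be a Riemannian symmetric space of noncompact type. There are constants $C,c>0$, depending only on $\X$, such that
\begin{equation}\label{eq:upper}
\cK(S,\Omega)\leq C\,(2+|S|+\Lambda)^{C\Lambda}
\end{equation}
for every $S\subset\X$ with $|S|<\infty$ and every spectral set $\Omega$ with $\mu(\Omega)<\infty$.

Conversely, if $S$ is a geodesic ball with $|S|\geq1$ and $\Omega$ is a ball centered at $0$, then
\begin{equation}\label{eq:lower}
\cK(S,\Omega)\geq c\,(2+|S|)^{c\Lambda}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For fixed $\Omega$, the constant grows only polynomially in $|S|$. In $\R^n$ it grows like $e^{c|S|^{1/n}}$ already for balls.
\item Let $S^*$ be a geodesic ball with $|S^*|=|S|$. The theorem gives
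\[
\cK(S,\Omega)\leq C\,\cK(S^*,\Omega^*)^{C}\qquad\text{whenever }|S|\geq\max\{1,\Lambda\}.
\]
This is the analogue of \eqref{eq:Jam}, and it requires no assumption on the shape of either set. For $1\leq|S|<\Lambda$, the logarithms of the two bounds differ by at most a factor of order $\log(2+\Lambda)$. We do not claim that \eqref{eq:upper} is sharp in that range, or when $|S|<1$.
\end{enumerate}
\end{remark}

\subsection{Characterization of the annihilating spectral sets}
Finiteness of $\mu(\Omega)$ is far from necessary for \eqref{eq:def}. Fix orthonormal coordinates on $\fa\cong\R^l$ and write $Q(\lambda,r)=\lambda+[-r,r]^l$. For $0<\gamma\leq1$, we say that $E\subset\fa$ is \emph{$\gamma$-thick at $(\lambda,r)$} if
\[
|E\cap Q(\lambda,r)|\geq\gamma\,|Q(\lambda,r)|,
\]
where $|\cdot|$ is Lebesgue measure. We call $E$ \emph{logarithmically thick} if there are $\gamma,a>0$ such that $E$ is $\gamma$-thick at $(\lambda,a/\log|\lambda|)$ whenever $|\lambda|$ is large enough. Our second main result is a Logvinenko--Sereda theorem in which the ball is replaced by an arbitrary set of finite measure.

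\begin{theorem}\label{thm:char}
Let $\X$ be a Riemannian symmetric space of noncompact type and let $\Omega$ be a spectral set. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cK(S,\Omega)<\infty$ for every $S\subset\X$ of finite measure.
\item[(ii)] There is $C_\Omega$ such that $\cK(S,\Omega)\leq(2+|S|)^{C_\Omega}$ for every $S\subset\X$ of finite measure.
\item[(iii)] The set $\fa\setminus\Omega$ is logarithmically thick.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Let $\varepsilon>0$ be small. The set $\{\lambda:\operatorname{dist}(|\lambda|^2,\Z)>\varepsilon\}$ fills most of $\fa$ and satisfies (i)--(iii). The set $\{\lambda:\operatorname{dist}(|\lambda|,\Z)<\varepsilon\}$ has small density and does not.
\item The scale in (iii) is the reciprocal of the Ehrenfest time, familiar from spectral asymptotics in nonpositive curvature \cite{Ber77}. A wave of frequency $\lambda$ can remain in a set of very small measure for a time $c\log|\lambda|$. The theorem says that this is the only obstruction.
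\end{enumerate}
\end{remark}

Nazarov and Jaming use periodization over random lattices and the Poisson summation formula. We rely on two features of $\X$ instead. The first is the holomorphic extension of the Fourier transform of an integrable function to a tube, which also underlies the qualitative results in \cite{PS88,MRSS04}. Combined with a harmonic measure argument in the tradition of \cite{LS74,HJ94}, it controls the frequencies near which the gaps of $\fa\setminus\Omega$ are narrower than the tube. Crossing a gap of size $L$ in this way would lead to a constant doubly exponential in $L$.

The second feature removes this loss and is the main new point of the proof. Given $J$ unit balls in arbitrary position, a random horoball at distance $C\log(2J)$ from the origin misses all of them with high probability. Hence, for most $b\in B$, the transform $\widetilde f(\cdot,b)$ of a function supported in these balls has exponential type $C\log(2J)$ in a product of half-planes. In a half-plane, a gap of size $L$ costs only a single exponential.

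\subsection{Uncertainty principles with general weights}
We call a pair of measurable functions $v:\X\to[0,\infty)$ and $u:\fa\to[0,\infty)$ \emph{admissible} if $u$ is Weyl invariant and, for all $t>0$,
\[
|\{v<t\}|\leq|\{x\in\X:|x|<t\}|,\qquad \mu(\{u<t\})\leq\mu(\{\lambda\in\fa:|\lambda|<t\}).
\]
For instance, $v$ may be any rearrangement of $|x|$, and $u$ any Weyl invariant rearrangement of $|\lambda|$ with respect to $\mu$.

\begin{corollary}\label{cor:weights}
Let $(v,u)$ be admissible and let $f\in L^2(\X)$.
\begin{enumerate}
\item[(a)] Let $\kappa,\sigma>0$. If the norms on the right are finite, then
\[
\|f\|_{L^2(\X)}\leq C_{\kappa,\sigma}\,\|v^\kappa f\|_{L^2(\X)}^{\frac{\sigma}{\kappa+\sigma}}\,\|u^\sigma\widetilde f\|_{L^2(d\mu\,db)}^{\frac{\kappa}{\kappa+\sigma}}.
\]
\item[(b)] There is a constant $C_\X$ with the following property. Let $1<p<\infty$, $p'=p/(p-1)$, and let $a_1,a_2>0$ satisfy $a_1a_2>C_\X$. If $e^{(a_1v)^p}f\in L^2(\X)$ and $e^{(a_2u)^{p'}}\widetilde f\in L^2(d\mu\,db)$, then $f=0$.
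\end{enumerate}
\end{corollary}

For $v=|x|$ and $u=(|\lambda|^2+\zeta^2)^{1/2}$, part (a) is the $L^2$ HPW inequality of \cite[Cor.~1.5]{RR25}. Part (b) is a Hardy--Morgan theorem with no symmetry or monotonicity assumption on $v$. For $p=2$, the heat kernel shows that a lower bound on $a_1a_2$ is needed. The passage from an annihilation inequality to a theorem of Morgan type follows Nazarov \cite{Naz93}.

The article is organized as follows. Section~\ref{sec:prelim} collects background material and two elementary lemmas. The upper bounds in Theorems~\ref{thm:naz} and~\ref{thm:char} are proved in Section~\ref{sec:suff}, and their converses in Section~\ref{sec:nec}. Section~\ref{sec:HPW} contains the proof of Corollary~\ref{cor:weights}.

\medskip
\noindent\textbf{Notation.} The letters $C,c$ denote positive constants that may change between occurrences. They depend only on $\X$ unless we say otherwise. The same convention applies to $\lesssim$, $\gtrsim$ and $\asymp$. We write $\|\cdot\|$ for the norm of $L^2(\X)$ and for the corresponding operator norm.

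\section{Preliminaries}\label{sec:prelim}

The facts recalled in the first two subsections are standard. Our references are \cite[Ch.~IV]{Hel00} and \cite[Ch.~III]{Hel08}.

\subsection{Riemannian symmetric spaces}
Let $G$ be a connected noncompact semisimple Lie group with finite center and Cartan decomposition $\fg=\fk\oplus\fp$. Let $\X=G/K$, with origin $o=eK$. We give $\fg$ the inner product for which $\fk\perp\fp$ and which equals the Killing form on $\fp$ and its negative on $\fk$. It induces the Riemannian distance $d$ on $\X$. We write $|x|=d(x,o)$ and denote open geodesic balls by $\cB(x,r)$. Then
\begin{equation}\label{eq:vol}
|\cB(o,r)|\asymp r^n\ \ (r\leq1),\qquad|\cB(o,r)|\leq Ce^{Cr},\qquad\|\Ad(g)^{\pm1}\|\leq e^{C|g\cdot o|}.
\end{equation}

Let $\fa\subset\fp$ be maximal abelian, of dimension $l$, and identify $\fa$ with its dual. We denote by $W$ the Weyl group, by $\Sigma_0^+$ the positive indivisible roots, by $m_\alpha$ the multiplicities, and by $\rho$ the half-sum of the positive roots with multiplicity. Thus
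\[
n=l+\sum_{\alpha\in\Sigma_0^+}(m_\alpha+m_{2\alpha}),\qquad\nu=l+2|\Sigma_0^+|.
\]
The convex hull $\co(W\rho)$ is a neighborhood of $0$ in $\fa$ and contains $\pm\rho$.

Let $B=K/M$, where $M$ is the centralizer of $\fa$ in $K$, and let $db$ be its invariant probability measure. If $H:G\to\fa$ is the Iwasawa projection, we set $A(gK,kM)=-H(g^{-1}k)$. This function satisfies
\begin{equation}\label{eq:lip}
A(o,b)=0,\qquad|A(x,b)-A(y,b)|\leq d(x,y).
\end{equation}

\subsection{Fourier transform on Riemannian symmetric spaces}
The Fourier transform and the spherical functions are
\[
\widetilde f(\lambda,b)=\int_\X f(x)e^{\la-i\lambda+\rho,A(x,b)\ra}\,dx,\qquad\varphi_\lambda(x)=\int_Be^{\la i\lambda+\rho,A(x,b)\ra}\,db.
\]
With $d\mu(\lambda)=c_0|\bfc(\lambda)|^{-2}d\lambda$ for a suitable $c_0>0$, the Plancherel formula reads
\[
\|f\|^2=\int_\fa\|\widetilde f(\lambda,\cdot)\|_{L^2(B)}^2\,d\mu(\lambda).
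\]
Inserting the factor $|\lambda|^2+|\rho|^2$ on the right gives $\|\nabla f\|^2$. For a spectral set $E$, multiplication of $\widetilde f$ by $\one_E$ defines an orthogonal projection $P_E$ that commutes with $G$. We write $P_{\geq T}$ and $P_{<T}$ for the projections associated with $\{|\lambda|\geq T\}$ and its complement.

By the Helgason--Johnson theorem, $|\varphi_\zeta|\leq1$ if $\Im\zeta\in\co(W\rho)$. In particular,
\begin{equation}\label{eq:moment}
\int_Be^{\la\rho+\eta,A(x,b)\ra}\,db\leq1\qquad\text{for }x\in\X,\ \eta\in\co(W\rho).
\end{equation}
For $f\in L^1(\X)$, $\Im\zeta\in\co(W\rho)$ and $\lambda\in\fa$, we have
\begin{equation}\label{eq:conv}
\begin{gathered}
|f*\varphi_\zeta|\leq\|f\|_{L^1},\qquad f*\varphi_\zeta(o)=\int_B\widetilde f(\zeta,b)\,db,\\
\int_\X(f*\varphi_\lambda)\,\overline f\,dx=\|\widetilde f(\lambda,\cdot)\|_{L^2(B)}^2.
\end{gathered}
\end{equation}
The last identity comes from the formula $f*\varphi_\lambda(x)=\int_B\widetilde f(\lambda,b)e^{\la i\lambda+\rho,A(x,b)\ra}db$.

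If $f$ is $K$-invariant, then $\widetilde f(\lambda,b)=\widehat f(\lambda)=\int f\varphi_{-\lambda}$, and convolution with $f$ multiplies Fourier transforms by $\widehat f$. We will use the spherical Paley--Wiener theorem in the following form. The Euclidean Fourier transform of a smooth $W$-invariant function supported in $\{H\in\fa:|H|\leq R\}$ equals $\widehat f$ for a smooth $K$-invariant $f$ supported in $\{|x|\leq R\}$.

Finally, we record a standard reduction. Put $E=\fa\setminus\Omega$. Then
\begin{equation}\label{eq:reduce}
\|f\|\leq D\|P_Ef\|\ \text{ for all $f$ vanishing off $S$}\quad\Longrightarrow\quad\cK(S,\Omega)\leq D+1.
\end{equation}
Indeed, for general $f$ the hypothesis gives $\|\one_Sf\|\leq D\|P_Ef\|+D\|\one_{\X\setminus S}f\|$.

\subsection{Estimates for the Plancherel density}
The Gindikin--Karpelevich formula and Stirling's formula give
\begin{equation}\label{eq:c}
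|\bfc(\lambda)|^{-2}\asymp\prod_{\alpha\in\Sigma_0^+}h_\alpha(|\la\alpha,\lambda\ra|),\qquad h_\alpha(t)=t^2(1+t)^{m_\alpha+m_{2\alpha}-2}.
\end{equation}
They also show that $\bfc(\zeta)^{-1}\bfc(-\zeta)^{-1}$, which equals $|\bfc|^{-2}$ on $\fa$, is holomorphic and $O((1+|\zeta|)^n)$ in a tube around $\fa$. We fix $0<r_0\leq l^{-1/2}$ so small that this holds on
\[
\mathcal T=\{\zeta\in\C^l:\max_j|\Im\zeta_j|<r_0\}
\]
and that $Q(0,r_0)\subset\co(W\rho)$. We put $r_1=r_0/2$.

\begin{lemma}\label{lem:density}
For $\lambda\in\fa$ and $r>0$, let $\Pi(\lambda,r)=\prod_{\alpha\in\Sigma_0^+}h_\alpha(|\la\alpha,\lambda\ra|+r)$.
\begin{enumerate}
\item[(a)] For all $\xi\in\fa$, we have $|\bfc(\xi)|^{-2}\leq C(1+|\xi-\lambda|/r)^C\,\Pi(\lambda,r)$.
\item[(b)] If $E$ is $\gamma$-thick at $(\lambda,r)$, then $|\bfc|^{-2}\geq c_\gamma\Pi(\lambda,r)$ on a subset of $E\cap Q(\lambda,r)$ of measure at least $\frac\gamma2|Q(\lambda,r)|$.
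\item[(c)] We have $r^l\Pi(\lambda,r)\gtrsim r^n$ for $r\geq1$, and $r^l\Pi(\lambda,r)\gtrsim r^\nu(1+|\lambda|)$ for $r\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $h_\alpha$ is increasing, and $h_\alpha(st)\leq s^Ch_\alpha(t)$ for $s\geq1$. Together with \eqref{eq:c}, this gives (a).

For $0<s\leq1/4$, consider the set of $\xi\in Q(\lambda,r)$ with $|\la\alpha,\xi\ra|\leq s(|\la\alpha,\lambda\ra|+r)$. If it is nonempty, then $|\la\alpha,\lambda\ra|\leq Cr$, so it lies in a slab of width $Csr$. Its measure is therefore at most $Cs|Q(\lambda,r)|$. Removing these sets, with $s$ a small multiple of $\gamma$, proves (b).

For (c), we use $h_\alpha(r)\gtrsim r^{m_\alpha+m_{2\alpha}}$ if $r\geq1$, and $h_\alpha(r)\gtrsim r^2$ if $r\leq1$. When $|\lambda|\geq1$, some root satisfies $|\la\alpha,\lambda\ra|\gtrsim|\lambda|$, and the corresponding factor of $\Pi$ is $\gtrsim|\lambda|$.
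\end{proof}

Taking $\lambda=0$ in (a) and (b), we get
\begin{equation}\label{eq:mut}
\mu_t:=\mu(\{|\lambda|<t\})\asymp t^\nu(1+t)^{n-\nu}.
\end{equation}
This justifies the description of $\Lambda$ as a radius.

\subsection{A sub-mean value inequality}
The next lemma bounds a holomorphic function at a real point by its values at nearby real points. What matters is that the weight has mass $1-O(r)$.

\begin{lemma}\label{lem:jensen}
For $0<r\leq r_1$, there is a function $p_r$ on $\fa$, supported in $Q(0,r_0)$, such that
\begin{equation}\label{eq:pr}
(4\pi r)^{-l}\one_{Q(0,r)}(t)\leq p_r(t)\leq\prod_{j=1}^l\frac{r}{\pi(t_j^2+r^2)},\qquad1-Cr\leq\int_\fa p_r\leq1,
\end{equation}
and such that
\[
\log|F(0)|\leq\int_\fa\log|F(t)|\,p_r(t)\,dt
\]
whenever $F$ is holomorphic and $|F|\leq1$ in the polydisc $\{\max_j|z_j|<r_0\}$.
\end{lemma}

\begin{proof}
By taking products and rescaling, we may assume that $l=1$, $r_0=1$ and $r\leq1/2$. Let
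\[
p_r(t)=\frac1\pi\left(\frac r{t^2+r^2}-\frac r{1+r^2t^2}\right)\one_{(-1,1)}(t).
\]
This is the density, on the diameter, of the harmonic measure of the upper half-disc at the point $ir$. Its mass is $1-\frac4\pi\arctan r$, and \eqref{eq:pr} follows.

Let $\mathcal G(z,w)=\log|(1-\overline wz)/(z-w)|$ be the Green function of the disc. If $\Im w<0$, then $\mathcal G(\cdot,w)$ is harmonic in the upper half-disc and vanishes on the arc. Hence
\[
\int\mathcal G(t,w)p_r(t)\,dt=\mathcal G(ir,w)\leq\mathcal G(0,w),
\]
where the inequality follows from
\[
|w-ir|^2-|w|^2|1+irw|^2=-2r(1-|w|^2)\Im w+r^2(1-|w|^4)\geq0.
\]
By symmetry and Fatou's lemma, $\int\mathcal G(t,w)p_r(t)\,dt\leq\mathcal G(0,w)$ for all $w$ in the disc. Thus $\int hp_r\leq h(0)$ for every Green potential $h$. If $F\not\equiv0$, then $-\log|F|$ is the increasing limit of the Green potentials $\min\{-\log|F|,\,k\,\mathcal G(\cdot,0)\}$ as $k\to\infty$. The lemma follows by monotone convergence.
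\end{proof}

\section{Sufficient conditions for strong annihilation}\label{sec:suff}

Throughout this section $E$ is a spectral set, which will later be $\fa\setminus\Omega$. Suppose that $f$ vanishes off $S$ and that $P_Ef$ is very small. We first show that the high frequencies of $f$ are small. We deduce that $f$ is essentially supported in a controlled number of unit balls. We then treat the remaining frequencies by the horoball argument.

\subsection{Frequencies near which the gaps are small}

\begin{proposition}\label{prop:high}
Let $T\geq0$, $a>0$ and $\max\{2,|S|\}\leq V<\infty$. Let $r:\{|\lambda|\geq T\}\to(0,r_1]$ be a continuous function such that
\begin{equation}\label{eq:slow}
r(\lambda)\log(V+|\lambda|)\leq a,\qquad r(\lambda)\leq2r(\lambda')\ \text{ if }|\lambda-\lambda'|\leq2.
\end{equation}
Suppose that $E$ is $\gamma$-thick at $(\lambda,r(\lambda))$ whenever $|\lambda|\geq T$. Then every $f$ vanishing off $S$ with $\|f\|=1$ satisfies
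\[
\|P_{\geq T}f\|\leq Ce^{Ca}\|P_Ef\|^\theta,\qquad\theta=(2\pi)^{-l}\gamma.
\]
\end{proposition}

\begin{proof}
Consider the spectral density
\[
\Phi(\zeta)=\frac{c_0}{\bfc(\zeta)\bfc(-\zeta)}\int_\X(f*\varphi_\zeta)\,\overline f\,dx,\qquad\zeta\in\mathcal T.
\]
Since $\|f\|_{L^1}^2\leq V$, it follows from \eqref{eq:conv} that $\Phi$ is holomorphic and that $|\Phi(\zeta)|\leq CV(1+|\zeta|)^n$. On $\fa$ it is nonnegative, and
\[
\int_\fa\Phi=1,\qquad\int_E\Phi=\|P_Ef\|^2,\qquad\int_{|\lambda|\geq T}\Phi=\|P_{\geq T}f\|^2.
\]

Fix $\lambda$ with $|\lambda|\geq T$, and write $r=r(\lambda)$ and $m=\int p_r$. Let $D=CV(1+|\lambda|)^n\geq1$ bound $|\Phi|$ on the polydisc of radius $r_0$ about $\lambda$, and put $\beta(\lambda)=(1+|\lambda|)^{-l-1}$. Lemma~\ref{lem:jensen}, applied to $\Phi(\lambda+\cdot)/D$, gives
\begin{equation}\label{eq:log}
\log\Phi(\lambda)\leq(1-m)\log\frac D{\beta(\lambda)}+(1-m)\log\beta(\lambda)+\int\log\Phi(\lambda+t)\,p_r(t)\,dt.
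\end{equation}
The first term on the right is at most $Cr\log(V+|\lambda|)\leq Ca$.

Let $\chi$ be the uniform probability density on $(E-\lambda)\cap Q(0,r)$. By thickness and \eqref{eq:pr}, we have $\theta\chi\leq p_r$. We split $p_r=\theta\chi+(p_r-\theta\chi)$ and apply Jensen's inequality twice. The first application is to $\chi$. The second is to $(p_r-\theta\chi)\,dt$ together with a point mass $1-m$ carrying the value $\beta(\lambda)$, which have total mass $1-\theta$. Since $\theta^{-\theta}(1-\theta)^{\theta-1}\leq2$, we obtain from \eqref{eq:log}
\begin{equation}\label{eq:point}
\Phi(\lambda)\leq2e^{Ca}\left(\int_E\Phi(\xi)p_r(\xi-\lambda)\,d\xi\right)^\theta\left(\beta(\lambda)+\int_\fa\Phi(\xi)p_r(\xi-\lambda)\,d\xi\right)^{1-\theta}.
\end{equation}

For fixed $\xi$, the points $\lambda$ with $p_{r(\lambda)}(\xi-\lambda)\neq0$ lie in a cube of diameter at most $2$. By \eqref{eq:slow}, $r(\lambda)$ varies by at most a factor $2$ over these points. The upper bound in \eqref{eq:pr} therefore yields
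\[
\int_{|\lambda|\geq T}p_{r(\lambda)}(\xi-\lambda)\,d\lambda\leq C.
\]
As $\beta$ is integrable, integrating \eqref{eq:point} and using H\"older's inequality gives $\|P_{\geq T}f\|^2\leq Ce^{Ca}\|P_Ef\|^{2\theta}$.
\end{proof}

We will use functions of the form $r(\lambda)=a/\log(V+|\lambda|)$, and $r(\lambda)=a/\log|\lambda|$ with $T\geq2$. Both satisfy the second condition in \eqref{eq:slow}, because $t+2\leq t^2$ for $t\geq2$.

\subsection{Reduction to finitely many balls}
A set of finite measure may meet every horoball. However, a function with few high frequencies decays rapidly in the region where its support is sparse. The proof is an iteration of the kind used for Agmon estimates.

\begin{lemma}\label{lem:balls}
Let $|S|<\infty$, $T\geq1$, and let $k\geq1$ be an integer. There is a union $U$ of at most $C(kT)^C|S|$ unit balls such that every $f$ vanishing off $S$ with $\|f\|=1$ satisfies
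\[
\|\one_{\X\setminus U}f\|\leq3\left(\|P_{\geq T}f\|+2^{-k}\right).
\]
\end{lemma}

\begin{proof}
Let $s=c/(k^2T)$ with $c\leq1/5$, and let $\cA h(x)$ be the mean of $h$ over $\cB(x,s)$. Then $\cA$ is a self-adjoint contraction. Its multiplier $m(\lambda)\in[-1,1]$ is the mean of $\varphi_{-\lambda}$ over $\cB(o,s)$. By \eqref{eq:lip}, $|1-\varphi_\lambda(x)|\leq C(1+|\lambda|)|x|$ for $|x|\leq1$. So, if $c$ is small, $1-m(\lambda)^2\leq1/2$ for $|\lambda|\leq T$. With $\cD=(I-\cA^2)^k$, we get
\[
\|\cD f\|\leq\delta:=\|P_{\geq T}f\|+2^{-k}.
\]

Define
\[
Y=\{y:\cA\one_S(y)>(2k)^{-2}\},\qquad Z_j=\{x:d(x,Y)\geq s+2ksj\},\qquad S'=S\cap Z_0,
\]
with $Z_j=\X$ if $Y$ is empty. If $y\in Y$, then $\cB(y,s)$ misses $S'$. Hence $\cA\one_{S'}\leq(2k)^{-2}$ everywhere, and for $h\in L^2(\X)$,
\[
\int_{S'}|\cA h|^2\leq\int_{S'}\cA(|h|^2)=\int_\X|h|^2\,\cA\one_{S'}\leq(2k)^{-2}\|h\|^2.
\]
Since $I-\cD=\cA^2\sum_{j=0}^{k-1}(I-\cA^2)^j$, it follows that $\|\one_{S'}(I-\cD)\|\leq1/2$.

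The value $(I-\cD)f(x)$ depends only on the restriction of $f$ to $\cB(x,2ks)$. Thus, for $j\geq1$,
\[
\one_{Z_j}f=\one_{S\cap Z_j}\big((I-\cD)(\one_{Z_{j-1}}f)+\cD f\big),
\]
and so $\|\one_{Z_j}f\|\leq\frac12\|\one_{Z_{j-1}}f\|+\delta$. After $k$ steps, $\|\one_{Z_k}f\|\leq2^{-k}+2\delta\leq3\delta$.

Let $\{y_i\}$ be a maximal $2s$-separated subset of $Y$. The balls $\cB(y_i,s)$ are disjoint, so their number is at most $4k^2|S|/|\cB(o,s)|\leq C(kT)^C|S|$. Every point outside $Z_k$ is at distance less than $3s+2k^2s\leq1$ from some $y_i$. We may therefore take $U=\bigcup_i\cB(y_i,1)$.
\end{proof}

\subsection{Functions supported in finitely many balls}
The following estimate does not depend on the positions of the balls, and its exponent decays only like $1/L$.

\begin{proposition}\label{prop:horo}
Let $L\geq1$, and suppose that $E$ is $\gamma$-thick at $(\lambda,L)$ for every $\lambda\in\fa$. If $f$ vanishes off a union of $J\geq1$ unit balls and $\|f\|\leq1$, then
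\[
\sup_{\lambda\in\fa}\|\widetilde f(\lambda,\cdot)\|_{L^2(B)}\leq C_\gamma\,J\,\|P_Ef\|^{c\gamma/L}.
\]
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_J$ be the centers of the balls. Let $D=CJ^{1/2}\geq\max\{1,\|f\|_{L^1}\}$, and take any $\varepsilon\in(0,1]$ with $\|P_Ef\|\leq\varepsilon$.

\smallskip\noindent\textbf{Step 1. Good directions.}
Fix a basis $\eta_1,\dots,\eta_l$ of $\fa$ such that
\[
\eta_1+\dots+\eta_l=l\rho,\qquad\eta_j-\rho\in\co(W\rho).
\]
For example, add to $\rho$ the vertices of a small regular simplex centered at $0$ in $\rho^\perp$. For $R\geq0$, let
\[
B_R=\{b\in B:\la\eta_j,A(y_i,b)\ra\leq R\ \text{ for all }i,j\}.
\]
By \eqref{eq:moment} and Markov's inequality,
\begin{equation}\label{eq:bad}
|B\setminus B_R|\leq lJe^{-R}.
\end{equation}
Put $R'=R+\max_j|\eta_j|$. By \eqref{eq:lip}, $\la\eta_j,A(x,b)\ra\leq R'$ whenever $b\in B_R$ and $x$ lies in one of the balls. Using \eqref{eq:moment} with $\eta=0$, we see that the entire function $F(\zeta)=\int_{B_R}\widetilde f(\zeta,b)\,db$ satisfies
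\begin{equation}\label{eq:type}
\Big|F\Big(\lambda+\sum_jz_j\eta_j\Big)\Big|\leq De^{R'\sum_j\Im z_j}\qquad\text{for }\lambda\in\fa,\ \Im z_j\geq0.
\end{equation}

\smallskip\noindent\textbf{Step 2. The contribution of the good directions.}
On $\fa$ we have $|F(\xi)|\leq\|\widetilde f(\xi,\cdot)\|_{L^2(B)}$, so $\int_E|F|^2\,d\mu\leq\varepsilon^2$. Fix $\lambda\in\fa$. Since $\Pi(\lambda,L)\gtrsim1$, Lemma~\ref{lem:density}(b) and Chebyshev's inequality give a set $E'\subset Q(\lambda,L)$ with $|E'|\geq\frac\gamma4|Q(\lambda,L)|$ on which $|F|\leq C_\gamma\varepsilon$.

By \eqref{eq:type}, the function
\[
F_1(z)=D^{-1}e^{iR'\sum_jz_j}F\Big(\lambda+\sum_jz_j\eta_j\Big)
\]
is bounded by $1$ on the product of the upper half-planes. The Poisson--Jensen inequality in each variable gives
\[
\log|F_1(iL,\dots,iL)|\leq\int_{\R^l}\log|F_1(t)|\prod_{j=1}^l\frac{L}{\pi(t_j^2+L^2)}\,dt.
\]
The set $\{t:\lambda+\sum_jt_j\eta_j\in E'\}$ lies in $\{|t|\leq CL\}$ and has measure $\gtrsim\gamma L^l$. Its Poisson measure is thus at least $\theta=c\gamma\leq1$. Since $\log|F_1|\leq0$ on $\R^l$, we conclude that
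\[
|F(\lambda+ilL\rho)|\leq De^{lLR'}(C_\gamma\varepsilon)^\theta\qquad\text{for all }\lambda\in\fa.
\]
Next, $z\mapsto F(\lambda+z\rho)$ is bounded on the strip $0\leq\Im z\leq lL$, and is bounded by $D$ on the real axis. The three lines theorem gives
\begin{equation}\label{eq:good}
|F(\lambda+i\rho/2)|\leq C_\gamma De^{R/2}\varepsilon^\beta,\qquad\beta=\frac\theta{2lL}.
\end{equation}

\smallskip\noindent\textbf{Step 3. The remaining directions.}
By H\"older's inequality and \eqref{eq:moment} with $\eta=\rho$,
\[
\int_{B\setminus B_R}|\widetilde f(\lambda+i\rho/2,b)|\,db\leq\int_\X|f(x)|\int_{B\setminus B_R}e^{\frac32\la\rho,A(x,b)\ra}\,db\,dx\leq D\,|B\setminus B_R|^{1/4}.
\]
We choose $R$ so that $e^{-R}=\varepsilon^\beta$. Then \eqref{eq:conv}, \eqref{eq:bad} and \eqref{eq:good} give
\[
|f*\varphi_{\lambda+i\rho/2}(o)|\leq C_\gamma DJ^{1/4}\varepsilon^{\beta/4}\qquad\text{for all }\lambda\in\fa.
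\]

\smallskip\noindent\textbf{Step 4. Return to real frequencies.}
By \eqref{eq:conv}, $z\mapsto f*\varphi_{\lambda+z\rho}(o)$ is bounded by $D$ on the strip $|\Im z|\leq1/2$. Another application of the three lines theorem yields
\[
|f*\varphi_\lambda(o)|\leq C_\gamma DJ^{1/8}\varepsilon^{\beta/8}.
\]
Every translate of $f$ satisfies the same hypotheses with the same $\varepsilon$. Hence this bound holds at every point of $\X$. The last identity in \eqref{eq:conv} now gives
\[
\|\widetilde f(\lambda,\cdot)\|_{L^2(B)}^2\leq C_\gamma D^2J^{1/8}\varepsilon^{\beta/8},
\]
and the proposition follows.
\end{proof}

\subsection{Proof of the upper bounds}
We now combine the three preceding results.

\begin{theorem}\label{thm:general}
Let $L\geq1$, $T\geq2$ and $0<a\leq r_1\log T$. Suppose that $E=\fa\setminus\Omega$ is
\begin{enumerate}
\item $\gamma$-thick at $(\lambda,L)$ for all $\lambda\in\fa$, and
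\item $\gamma$-thick at $(\lambda,a/\log|\lambda|)$ for all $|\lambda|\geq T$.
\end{enumerate}
Then $\cK(S,\Omega)\leq(L+T+|S|)^{C_\gamma L}$ for every $S\subset\X$ of finite measure.
\end{theorem}

\begin{proof}
In this proof, constants may depend on $\gamma$. Put $V=L+T+|S|\geq3$, and let $f$ vanish off $S$ with $\|f\|=1$. For $|\lambda|\geq T$ we have $a/\log|\lambda|\leq r_1$ and
\[
\frac a{\log|\lambda|}\log(V+|\lambda|)\leq\frac a{\log|\lambda|}(\log V+\log|\lambda|)\leq2\log V.
\]
So Proposition~\ref{prop:high} gives $\|P_{\geq T}f\|\leq V^C\|P_Ef\|^\theta$, with $\theta=(2\pi)^{-l}\gamma$.

Suppose that $\|P_Ef\|^\theta\leq2^{-k}$ for an integer $k\geq1$. Let $U$ be given by Lemma~\ref{lem:balls}, and put $f_U=\one_Uf$. Then $U$ is a union of at most $(kV)^C$ unit balls, and
\[
\|P_{\geq T}f\|+\|f-f_U\|+\|P_Ef_U\|\leq V^C2^{-k}.
\]
By Proposition~\ref{prop:horo} and \eqref{eq:mut},
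\[
\|P_{<T}f_U\|\leq\mu_T^{1/2}\sup_\lambda\|\widetilde{f_U}(\lambda,\cdot)\|_{L^2(B)}\leq(kV)^C2^{-ck/L}.
\]
Therefore
\[
1\leq\|P_{\geq T}f\|+\|f-f_U\|+\|P_{<T}f_U\|\leq(kV)^C2^{-ck/L},
\]
that is, $k\leq C_1L\log(kV)$.

Now take $k=\lceil C_2L\log V\rceil$ with $C_2\geq1$. Then $\log(kV)\leq\log(2C_2)+3\log V$, so the last inequality fails if $C_2$ is large in terms of $C_1$. For this $k$ we must have $\|P_Ef\|>2^{-k/\theta}\geq V^{-CL}$. We conclude by \eqref{eq:reduce}.
\end{proof}

\begin{proof}[\textbf{Proof of \eqref{eq:upper} in Theorem~\ref{thm:naz}}]
We may assume that $\mu(\Omega)>0$. If $E=\fa\setminus\Omega$ is not $\frac12$-thick at $(\lambda,r)$, then $\Omega$ is, and Lemma~\ref{lem:density}(b) gives $\mu(\Omega)\gtrsim r^l\Pi(\lambda,r)$. By part (c) of that lemma, there is $C_0$ such that $E$ is $\frac12$-thick at $(\lambda,r)$ whenever
\begin{equation}\label{eq:scales}
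r\geq\max\{1,C_0\mu(\Omega)^{1/n}\}\qquad\text{or}\qquad C_0\left(\frac{\mu(\Omega)}{1+|\lambda|}\right)^{1/\nu}\leq r\leq1.
\end{equation}
We distinguish two cases, according to a small constant $\Lambda_0\leq1$.

\smallskip\noindent\textbf{Case I.} $\Lambda\leq\Lambda_0$. Put $V=2+|S|$ and
\[
r(\lambda)=\frac{C_1\Lambda\log V}{\log(V+|\lambda|)}.
\]
We have $\log(V+|\lambda|)\leq C(1+|\lambda|)^{1/\nu}\log V$. So we can fix $C_1$ such that $r(\lambda)\geq C_0\Lambda(1+|\lambda|)^{-1/\nu}$. We then fix $\Lambda_0$ with $C_1\Lambda_0\leq r_1$, so that $r(\lambda)\leq r_1$. By \eqref{eq:scales}, Proposition~\ref{prop:high} applies with $T=0$ and $a=C_1\Lambda\log V$. It gives $1\leq CV^{C\Lambda}\|P_Ef\|^\theta$ for all $f$ vanishing off $S$ with $\|f\|=1$. Now \eqref{eq:upper} follows from \eqref{eq:reduce}.

\smallskip\noindent\textbf{Case II.} $\Lambda>\Lambda_0$. Here $\Lambda\asymp\mu(\Omega)^{1/n}$. Take
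\[
L=\max\{1,C_0\mu(\Omega)^{1/n}\},\qquad T=\max\{e^\nu,(C_0/r_1)^\nu\mu(\Omega)\},\qquad a=r_1\log T.
\]
The function $t^{1/\nu}/\log t$ increases for $t\geq e^\nu$. Hence, for $|\lambda|\geq T$,
\[
1\geq\frac a{\log|\lambda|}\geq r_1\left(\frac T{|\lambda|}\right)^{1/\nu}\geq C_0\left(\frac{\mu(\Omega)}{|\lambda|}\right)^{1/\nu}.
\]
By \eqref{eq:scales}, Theorem~\ref{thm:general} applies with $\gamma=1/2$. Since $L\leq C\Lambda$ and $T\leq C\Lambda^n$, it gives \eqref{eq:upper}.
\end{proof}

\begin{proof}[\textbf{Proof of (iii)$\Rightarrow$(ii)$\Rightarrow$(i) in Theorem~\ref{thm:char}}]
Let $E=\fa\setminus\Omega$ be $\gamma$-thick at $(\lambda,a/\log|\lambda|)$ for $|\lambda|\geq T$. Increasing $T$, we may assume that $T\geq2$ and $a\leq r_1\log T$. Put $L=T+3$.

Every cube $Q(\lambda,L)$ contains a cube $Q(\lambda',2)$ with $Q(\lambda',1)\subset\{|\xi|\geq T\}$. The Vitali covering lemma, applied to the cubes $Q(\xi,a/\log|\xi|)$ with $\xi\in Q(\lambda',1)$, shows that $|E\cap Q(\lambda',2)|\geq5^{-l}\gamma|Q(\lambda',1)|$. Thus both hypotheses of Theorem~\ref{thm:general} hold with $(5L)^{-l}\gamma$ in place of $\gamma$. This proves (ii), which clearly implies (i).
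\end{proof}

\section{Necessary conditions for strong annihilation}\label{sec:nec}

In this section we fix a function $\psi\geq0$ on $\fa$ with $\psi(0)=1$, which is the Euclidean Fourier transform of a smooth radial function supported in the unit ball.

\subsection{The constant for a pair of balls}

\begin{proof}[\textbf{Proof of \eqref{eq:lower} in Theorem~\ref{thm:naz}}]
By invariance we may take $S=\cB(o,R)$ and $\Omega=\{|\lambda|<L\}$. Then $L\asymp\Lambda$. Since $|S|\geq1$, \eqref{eq:vol} gives $R\gtrsim\log(2+|S|)$. So it suffices to prove that $\cK(S,\Omega)\geq ce^{cRL}$. As $\cK\geq1/2$, we may assume that $RL$ is large.

Choose $C_1$ with $\psi(\xi)\leq C_1/|\xi|$, and let $k=\lfloor RL/(2C_1)\rfloor\geq n+\nu$. By the Paley--Wiener theorem, there is a $K$-invariant $f$ vanishing off $S$ with
\[
\widehat f(\lambda)=\psi(R\lambda/k)^k.
\]
For $|\lambda|<c/R$ we have $\widehat f(\lambda)\geq(1-\frac1{2k})^k\geq\frac12$, so $\|f\|^2\geq\frac14\mu_{c/R}$. For $|\lambda|\geq L$ we have $\widehat f(\lambda)\leq(L/(2|\lambda|))^k$. By \eqref{eq:mut}, $\mu_{st}\leq Cs^{n+\nu}\mu_t$ for $s\geq1$. Summing over dyadic shells, we obtain
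\[
\|P_{\geq L}f\|^2\leq C4^{-k}\mu_L\leq C4^{-k}(RL)^{n+\nu}\|f\|^2.
\]
Inserting $f$ in \eqref{eq:def} completes the proof.
\end{proof}

\subsection{Concentration on sets of small measure}
We show that a function of high frequency $\omega$, supported in a ball of radius $c\log\omega$, can be squeezed into a set of small measure without spoiling its spectral localization. We do this by decomposing it into approximate joint eigenvectors of $\fg$, in the manner of the microlocalized vectors of Nelson--Venkatesh \cite{NV21}. The argument is insensitive to the position of the frequency relative to the walls.

For $\xi\in\fg$ and $x=g\cdot o$, define
\[
q_\xi(x)=\max\{\la\xi,\Ad(g)Z\ra:Z\in\fk,\ |Z|\leq1\}.
\]
This does not depend on the choice of $g$.

\begin{lemma}\label{lem:sublevel}
For $\xi\neq0$, $R\geq1$ and $s>0$,
\[
|\{x\in\cB(o,R):q_\xi(x)\leq s\}|\leq e^{CR}\,s/|\xi|.
\]
\end{lemma}

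\begin{proof}
We have $q_\xi(g\cdot x)=q_{\Ad(g)^*\xi}(x)$, and $\cB(o,R)$ can be covered by $e^{CR}$ unit balls centered in it. By \eqref{eq:vol} and homogeneity, it is enough to treat $R=1$ and $|\xi|=1$.

Fix $x_0=g\cdot o$ and a unit vector $\xi_0$, and use the coordinates $x=g\exp(P)\cdot o$ with $P\in\fp$. For a unit vector $Z\in\fk$, let
\[
\chi_Z(P,\xi)=\la\xi,\Ad(g\exp P)Z\ra,
\]
so that $|\chi_Z(P,\xi)|\leq q_\xi(x)$. If every $\chi_Z$ vanished at $(0,\xi_0)$ together with its gradient in $P$, then $\Ad(g)^*\xi_0$ would be orthogonal to $\fk+[\fp,\fk]$. This space equals $\fg$ by semisimplicity, a contradiction.

So, for some $Z$, either $\chi_Z$ or one of its first derivatives in $P$ is bounded away from zero near $(0,\xi_0)$. It follows that there is a neighborhood of $x_0$ in which $\{q_\xi\leq s\}$ has measure $O(s)$, uniformly for $\xi$ near $\xi_0$. The lemma follows by compactness.
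\end{proof}

\begin{lemma}\label{lem:squeeze}
There is a constant $C_1$ with the following property. Let $R\geq1$, $\omega\geq e^{C_1R}$ and $0<\delta\leq1/2$, and let $E$ be a spectral set containing $\{|\lambda|\leq\omega/2\}$. Let $h$ be smooth and supported in $\{|x|\leq R\}$, with
\[
\|h\|=1,\qquad\|\nabla h\|\leq e^R\omega,\qquad\|P_Eh\|\leq\delta.
\]
Then there are $f\in L^2(\X)$ and $S\subset\X$ such that
\[
\|f\|=1,\qquad\|P_Ef\|\leq2\delta,\qquad|S|+\|\one_{\X\setminus S}f\|\leq\omega^{-1/8}.
\]
\end{lemma}

\begin{proof}
Let $\tau(g)f(x)=f(g^{-1}\cdot x)$, and write $Yf=\frac d{dt}\tau(\exp tY)f|_{t=0}$ for $Y\in\fg$. Let $(Y_j)$ be an orthonormal basis of $\fg$. Suppose that $x=g\cdot o$ and $Y=\Ad(g)Z$. If $Z\in\fk$, then $Yf(x)=0$. If $Z\in\fp$, then $Yf(x)$ is the derivative of $f$ along a tangent vector of length $|Z|$. Hence, by \eqref{eq:vol},
\begin{equation}\label{eq:killing}
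e^{-CR}|\nabla f(x)|\leq\Big(\sum_j|Y_jf(x)|^2\Big)^{1/2}\leq e^{CR}|\nabla f(x)|\qquad\text{for }|x|\leq R+1.
\end{equation}

Choose $\phi\in C_c^\infty(\fg)$ supported in $\{|Y|\leq\omega^{-1/2}\}$, with $\|\phi\|_{L^2(\fg)}=1$ and $\|\nabla\phi\|_{L^2(\fg)}\leq C\omega^{1/2}$. For $\xi\in\fg$, put
\[
f_\xi=(2\pi)^{-\frac12\dim\fg}\int_\fg e^{-i\la\xi,Y\ra}\phi(Y)\,\tau(\exp Y)h\,dY.
\]
Each $f_\xi$ is smooth and supported in $\{|x|\leq R+1\}$. The operators $\tau(g)$ are unitary and commute with $P_E$. So the Plancherel theorem on $\fg$ gives
\[
\int_\fg\|f_\xi\|^2\,d\xi=1,\qquad\int_\fg\|P_Ef_\xi\|^2\,d\xi\leq\delta^2.
\]
By the formula for the differential of the exponential map,
\[
\partial_j\big(\tau(\exp Y)h\big)=\big(Y_j+Z_j(Y)\big)\tau(\exp Y)h,
\]
where $Z_j(Y)\in\fg$ and $|Z_j(Y)|\leq C|Y|$ for $|Y|\leq1$. Thus $(i\xi_j-Y_j)f_\xi$ is the Fourier transform in $Y$ of
\[
\partial_j\phi(Y)\,\tau(\exp Y)h+\phi(Y)\,Z_j(Y)\tau(\exp Y)h.
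\]
Using the Plancherel theorem again, together with \eqref{eq:killing}, we get
\[
\int_\fg\sum_j\|(Y_j-i\xi_j)f_\xi\|^2\,d\xi\leq C\omega+e^{CR}\omega^{-1}\|\nabla h\|^2\leq e^{CR}\omega.
\]
We apply Markov's inequality for the probability measure $\|f_\xi\|^2d\xi$. It provides a $\xi$ with $f_\xi\neq0$ such that $f=f_\xi/\|f_\xi\|$ satisfies
\begin{equation}\label{eq:packet}
\|P_Ef\|^2\leq3\delta^2,\qquad\sum_j\|(Y_j-i\xi_j)f\|^2\leq e^{CR}\omega.
\end{equation}

Since $E\supset\{|\lambda|\leq\omega/2\}$ and $3\delta^2\leq3/4$, we have $\|\nabla f\|\geq\omega/4$. By \eqref{eq:killing} and \eqref{eq:packet}, $\omega\leq e^{CR}(|\xi|+\omega^{1/2})$. If $C_1$ is large, this forces $|\xi|\geq e^{-CR}\omega$.

Let $x=g\cdot o$ with $|x|\leq R+1$, and let $Y=\Ad(g)Z$ with $Z\in\fk$ and $|Z|\leq1$. As $Yf(x)=0$,
\[
|\la\xi,Y\ra f(x)|=|(Y-i\la\xi,Y\ra)f(x)|\leq e^{CR}\Big(\sum_j|(Y_j-i\xi_j)f(x)|^2\Big)^{1/2}.
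\]
Hence $\|q_\xi f\|\leq e^{CR}\omega^{1/2}$. Let $S=\{x\in\cB(o,R+1):q_\xi(x)\leq\omega^{3/4}\}$. Then $\|\one_{\X\setminus S}f\|\leq e^{CR}\omega^{-1/4}$, and Lemma~\ref{lem:sublevel} gives $|S|\leq e^{CR}\omega^{-1/4}$. It remains to take $C_1$ large enough.
\end{proof}

\begin{proof}[\textbf{Proof of (i)$\Rightarrow$(iii) in Theorem~\ref{thm:char}}]
Suppose that $E=\fa\setminus\Omega$ is not logarithmically thick. Let $\lambda_0\in\fa$ with $\omega=|\lambda_0|$ large, and put $R=C_1^{-1}\log\omega$, where $C_1$ is the constant of Lemma~\ref{lem:squeeze}. By the Paley--Wiener theorem, there is a smooth $K$-invariant $h$ supported in $\{|x|\leq R\}$, with $\|h\|=1$, such that $\widehat h$ is a multiple of
\[
\sum_{w\in W}\psi\big(R(\lambda-w\lambda_0)\big).
\]
This sum is at least $1/2$ on $Q(\lambda_0,c/R)$. By Lemma~\ref{lem:density}(b), the square of its $L^2(\mu)$ norm is $\gtrsim R^{-l}\Pi(\lambda_0,c/R)$. Lemma~\ref{lem:density}(a) and the rapid decay of $\psi$ then show that, for every $W$-invariant $\chi\geq0$,
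\begin{equation}\label{eq:profile}
\int_\fa\chi\,|\widehat h|^2\,d\mu\leq C\int_\fa\chi(\lambda_0+t/R)\,(1+|t|)^{-l-3}\,dt.
\end{equation}
In particular, $\|\nabla h\|\leq C\omega\leq e^R\omega$ when $\omega$ is large.

Let $0<\delta\leq1/2$, $a\geq1$ and $0<\gamma\leq1$. By assumption, there are points $\lambda_0$ of arbitrarily large norm such that $E$ is not $\gamma$-thick at $(\lambda_0,a/R)$. Put $E^*=E\cup\{|\lambda|\leq\omega/2\}$. For large $\omega$, the sets $E$ and $E^*$ agree on $Q(\lambda_0,a/R)$, and \eqref{eq:profile} gives
\[
\|P_{E^*}h\|^2\leq C(\gamma a^l+a^{-3}).
\]
We choose first $a$ and then $\gamma$ so that the right side is at most $\delta^2$. We then choose $\lambda_0$ as above with $\omega\geq\delta^{-8}$. Lemma~\ref{lem:squeeze}, applied to $E^*$, provides $f_\delta$ and $S_\delta$ with
\[
\|f_\delta\|=1,\qquad\|P_Ef_\delta\|\leq2\delta,\qquad|S_\delta|+\|\one_{\X\setminus S_\delta}f_\delta\|\leq\delta.
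\]
The set $S=\bigcup_{j\geq1}S_{2^{-j}}$ has measure at most $1$. Testing \eqref{eq:def} on the functions $f_{2^{-j}}$ shows that $\cK(S,\Omega)=\infty$. Thus (i) fails.
\end{proof}

\section{Heisenberg--Pauli--Weyl and Hardy--Morgan type uncertainty principles}\label{sec:HPW}

Both parts of Corollary~\ref{cor:weights} follow by applying Theorem~\ref{thm:naz} to sublevel sets of the weights.

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:weights}}]
Put $S_R=\{v<R\}$ and $\Omega_L=\{u<L\}$. By admissibility, \eqref{eq:vol} and \eqref{eq:mut}, we have $|S_R|\leq Ce^{CR}$ and $\Lambda(\Omega_L)\leq CL$. So Theorem~\ref{thm:naz} gives
\begin{equation}\label{eq:level}
\cK(S_R,\Omega_L)\leq Ce^{CL(R+\log(2+L))}.
\end{equation}

(a) We claim that $\cK(S_R,\Omega_{\varepsilon/R})\leq C$ for all $R>0$, if $\varepsilon\in(0,1]$ is a small enough constant. For $R\geq1$ this follows from \eqref{eq:level}. For $R\leq1$, since $n,\nu\geq2$,
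\[
|S_R|\,\mu(\Omega_{\varepsilon/R})\leq CR^n\mu_{\varepsilon/R}\leq C\varepsilon^2\leq\tfrac12.
\]
If $h$ vanishes off $S_R$, then \eqref{eq:conv} gives $\|P_{\Omega_{\varepsilon/R}}h\|^2\leq\mu(\Omega_{\varepsilon/R})\|h\|_{L^1}^2\leq\frac12\|h\|^2$. The claim now follows from \eqref{eq:reduce}. Consequently, for all $R>0$,
\[
\|f\|\leq C\left(R^{-\kappa}\|v^\kappa f\|+(R/\varepsilon)^\sigma\|u^\sigma\widetilde f\|_{L^2(d\mu\,db)}\right).
\]
Minimizing in $R$ proves (a).

(b) For $t>0$, take $R=t^{1/p}/a_1$ and $L=t^{1/p'}/a_2$. By hypothesis, the two terms in parentheses in \eqref{eq:def} are $O(e^{-t})$ for the pair $(S_R,\Omega_L)$. For large $t$ we have $\log(2+L)\leq R$, so \eqref{eq:level} yields
\[
\|f\|\leq C_f\exp\left(\frac{2Ct}{a_1a_2}-t\right).
\]
If $a_1a_2>2C$, letting $t\to\infty$ gives $f=0$.
\end{proof}

\section{Concluding remarks}
The following questions are left open.
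\begin{enumerate}
\item We expect that $2+|S|+\Lambda$ can be replaced by $2+|S|$ in \eqref{eq:upper}. The extra term appears in the count of balls in Lemma~\ref{lem:balls}, and again when the pointwise bound of Proposition~\ref{prop:horo} is integrated over $|\lambda|<T$.
\item For $|S|\leq1$, the natural conjecture is $\cK(S,\Omega)\leq Ce^{C(|S|\mu(\Omega))^{1/n}}$. At very small scales $\X$ resembles $\fp$, so this is close to Jaming's conjecture for $K$-invariant spectra in $\fp$. Our method depends on the large-scale geometry and does not reach this regime.
\item Let $\Omega$ be a ball centered at $0$. Theorem~\ref{thm:naz} shows that $\sup_{|S|=V}\log\cK(S,\Omega)/\log V$ is comparable to $\Lambda$ as $V\to\infty$. It would be interesting to know whether this ratio has a limit, and whether geodesic balls attain it.
\end{enumerate}

\end{document}
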